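\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{openproblem}{Open Problem}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Ind}{\mathsf{Ind}^{a}_{\kappa}}
\newcommand{\Pro}{\mathsf{Pro}^{a}_{\kappa}}
\newcommand{\Tate}{\mathsf{Tate}_{\kappa}}
\newcommand{\elTate}{\mathsf{Tate}^{el}_{\kappa}}
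\newcommand{\Lex}{\mathsf{Lex}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\dlim}[1]{\varprojlim\nolimits^{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gldim}{gl.dim}

\begin{document}
\title{Tate objects as perfect complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling, Groechenig and Wolfson identified the countable $n$-Tate objects
over a countably generated split exact category with the finitely generated
projective modules over a Beilinson cubical algebra. We determine all base
categories, all $n$ and all size bounds for which such a description exists.
We then show that it reaches much further if projective modules are replaced by
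perfect complexes: it holds for every size below $\aleph_\omega$, and for
non-split base categories such as finitely generated abelian groups. For
$n\geq2$ the bound $\aleph_\omega$ is optimal. We also compute global
dimensions. For $n$-Tate vector spaces of size $\aleph_m$ the answer is
$(n-1)m$.
\end{abstract}
\maketitle

In 1980 A. A. Beilinson \cite{Be} carried J. Tate's construction of the residue
\cite{Ta} over to higher dimensions. His method rests on the following
structure.

\begin{definition}
A \emph{Beilinson $n$-fold cubical algebra} is a ring $A$ with two-sided ideals
$I_i^+,I_i^-$, $1\leq i\leq n$, such that $I_i^++I_i^-=A$ for each $i$.
\end{definition}

Throughout, $\cC\neq0$ is an essentially small, idempotent complete exact
category, $n\geq1$, and $\kappa$ is an infinite cardinal. We write
\[
\cT_n:=n\text{-}\Tate(\cC),\qquad \cT_0:=\cC,
\]
for the idempotent complete categories of Tate objects of size at most $\kappa$;
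see \S\ref{s:tate}. For a class of objects $\cS$, let $\add\cS$ consist of the
direct summands of finite sums of objects of $\cS$. The finitely generated
projective right $R$-modules are denoted by $P_f(R)$.

O. Braunling, M. Groechenig and J. Wolfson \cite{BGW} constructed categorical
ideals $I_i^\pm$ in $\cT_n$. Their main theorem assumes that $\cC$ is split exact
and that $\kappa=\aleph_0$. It says that these ideals make every $\End(X)$ a
Beilinson cubical algebra, and that $\cT_n\simeq P_f(\End Y)$ for a suitable $Y$
if $\cC=\add\cS$ for a countable set $\cS$. They also showed by examples that
neither assumption can simply be dropped, and they left the uncountable case as
an open problem \cite[\S7]{BGW}. We show that both assumptions can be weakened
considerably on the level of derived categories, and we find the exact range of
the original statement.

\begin{definition}
Let $\cS$ be a class of objects in an idempotent complete exact category $\cD$.
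Put $\langle\cS\rangle_0:=\add\cS$. Let $\langle\cS\rangle_{r+1}$ be $\add$ of
the class of objects occurring in a short exact sequence whose other two terms
lie in $\langle\cS\rangle_r$. We call $\cS$ \emph{generating} if
$\cD=\langle\cS\rangle_r$ for some $r$, and \emph{tilting} if in addition
$\Ext^q(S,S')=0$ for all $S,S'\in\cS$ and $q>0$.
\end{definition}

If $\cC=\add\cS$ is split exact, then $\cS$ is tilting. A right noetherian ring
of finite global dimension is tilting in its category of finitely generated
modules.

\begin{theorem}\label{A}
Suppose that $\kappa<\aleph_\omega$ and that $\cC$ has a tilting set with at most
$\kappa$ elements. Then there is an elementary $n$-Tate object $Y\in\cT_n$ with
the following properties.
\begin{enumerate}
\item The ideals $I_i^\pm$ make $R:=\End(Y)$ a Beilinson $n$-fold cubical
algebra, and there is a triangle equivalence
\[
D^b(\cT_n)\overset{\sim}{\longrightarrow}K^b(P_f(R)),\qquad Y\longmapsto R.
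\]
\item The derived endomorphism algebra of every object of $\cT_n$ is represented
by a Beilinson $n$-fold cubical algebra whose ideals are dg ideals, induced from
those of $R$.
\end{enumerate}
If $n\geq2$ and $\kappa\geq\aleph_\omega$, then $D^b(\cT_n)$ is not equivalent to
$K^b(P_f(R))$ for any ring $R$ and any $\cC$.
\end{theorem}

See Theorems \ref{t:derived} and \ref{t:sharp}. For a set which is only
generating, (1) survives with a dg ring in place of $R$. For split exact $\cC$,
Theorem \ref{t:splitderived} gives a necessary and sufficient condition for all
$n$ and $\kappa$. The theorem applies to $\Q_p$, which is the basic
counter-example in \cite{BGW}; see Example \ref{e:Qp}.

The passage to derived categories can rarely be avoided. Call a split exact
category $\cC$ \emph{perfect} if all flat modules over $\cC$ and over $\cC^{op}$
are projective. For $\cC=P_f(\Lambda)$ this says that $\Lambda$ is left and right
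perfect.

\begin{theorem}\label{B}
There is an exact equivalence $\cT_n\simeq P_f(R)$ for some ring $R$ if and only
if
\begin{enumerate}
\item $\cC$ is split exact, and $\cC=\add\cS$ for a set $\cS$ with at most
$\kappa$ elements; and
\item either $\kappa=\aleph_0$, or $n=1$ and $\cC$ is perfect.
\end{enumerate}
In this case $R$ can be taken to be the cubical algebra $\End(Y)$ of a standard
object $Y$.
\end{theorem}

Standard objects are defined in \S\ref{s:std}, and the proof is in
\S\ref{s:proj}. Next, call $\cT_n$ \emph{cubical} if the ideals $I_i^\pm$ make
$\End(X)$ a Beilinson cubical algebra for every $X\in\cT_n$.

\begin{theorem}\label{C}
\begin{enumerate}
\item For $\kappa=\aleph_0$, $\cT_n$ is cubical if and only if $\cC$ is split
exact.
\item For $\kappa>\aleph_0$ and $n\geq2$, $\cT_n$ is never cubical.
\item $\cT_1$ is cubical if and only if every lattice is a direct summand. If
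$\cC=P_f(\Lambda)$ with $\Lambda$ commutative noetherian, and
$\kappa\geq|\Lambda|^{\aleph_0}$, this happens if and only if $\Lambda$ is a
finite product of complete local rings.
\end{enumerate}
\end{theorem}

See \S\ref{s:cub}. The `if' parts of Theorems \ref{B} and \ref{C} for
$\kappa=\aleph_0$ are the theorem of \cite{BGW}. One can also say precisely how
far $\cT_n$ is from being split exact. Write $\gldim$ for the supremum of the
degrees of non-zero Yoneda extension groups.

\begin{theorem}\label{D}
Let $\kappa=\aleph_m$ with $m$ finite, and let $\cC$ have a tilting class, for
example let $\cC$ be split exact. Then
\[
\gldim\cC\leq\gldim\cT_1\leq\gldim\cC+m,\qquad \gldim\cT_n=\gldim\cT_1+(n-1)m.
\]
For finite-dimensional vector spaces over a field, $\gldim\cT_n=(n-1)m$.
\end{theorem}

This is proved in \S\ref{s:dim}. All results are theorems of ZFC.\medskip

Let us indicate what comes from elsewhere. The standard objects and their
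idempotents are the size $\kappa$ versions of those in \cite{BGW,TO}. That
uncountable Tate categories need not be split exact goes back to J.
\v{S}\v{t}ov\'{\i}\v{c}ek and J. Trlifaj \cite[Appendix B]{TO}. The role of the
cardinals $\aleph_m$ for derived limits was found by R. Goblot \cite{Go} and B.
Mitchell \cite{Mi}. Our Lemma \ref{l:lim} combines an argument of I. Emmanouil
\cite{Em} with the closed unbounded set technique for almost free modules
\cite{EM}; see \cite{CL} for related non-vanishing results. The tree modules of
\S\ref{s:proj} are those used in \cite{BS,Sa}, and the truncation argument in
Lemma \ref{l:tilt} comes from the theory of weight structures \cite{Bo}. Tate
objects in stable $\infty$-categories are due to B. Hennion \cite{He}, and they
are studied in connection with weight structures in \cite{NP}. Here we work with
the derived categories of the exact categories $\cT_n$ themselves, so their
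extension groups have to be computed first. This is done in \S\ref{s:ext}.

\section{Tate categories}\label{s:tate}

We recall what we need from \cite[\S\S2--5]{TO}. The arrows $\into$ and $\onto$
denote admissible monics and epics. For an exact category $\cE$, let $\Lex(\cE)$
be the Grothendieck category of left exact presheaves on $\cE$. Its filtered
colimits are computed objectwise. The subcategory $\cE$ is extension-closed and
\emph{left special}: if $G\to E$ is an epimorphism with $E\in\cE$, then some
composite $E'\to G\to E$ is an admissible epic of $\cE$.

The colimits of directed systems of admissible monics with at most $\kappa$
indices form an extension-closed subcategory $\Ind(\cE)\subseteq\Lex(\cE)$. It is
closed under coproducts of at most $\kappa$ objects. Dually,
$\Pro(\cE):=\Ind(\cE^{op})^{op}$. The words \emph{Ind-object} and
\emph{Pro-object} always refer to these categories. A family of at most $\kappa$
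objects $c_j\in\cE$ has a \emph{formal sum} $\bigoplus c_j\in\Ind(\cE)$ and a
\emph{formal product} $\prod c_j\in\Pro(\cE)$. Both operations preserve short
exact sequences.

From now on $\cD$ is an idempotent complete exact category, and
\[
\cP:=\Pro(\cD),\qquad \cA:=\Lex(\cP).
\]
The category $\elTate(\cD)$ of elementary Tate objects is the extension closure
of $\Ind(\cD)$ and $\cP$ in $\Ind(\cP)\subseteq\cA$. Each of its objects $X$ has
a \emph{lattice}, that is, a Pro-object $L\into X$ with $X/L\in\Ind(\cD)$.
Moreover, $X$ is a directed union of lattices, and quotients of nested lattices
lie in $\cD$ \cite[Prop.~6.6]{TO}. The idempotent completion $\Tate(\cD)$ is the
extension-closed subcategory of $\cA$ formed by the summands of elementary Tate
objects. Finally, $\cT_n=\Tate(\cT_{n-1})$. All of these constructions are
functorial for exact functors.

We shall use \emph{Goblot's theorem} \cite{Go}, in the form given in
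\cite[Theorems 2.3 and 2.4]{VV}: for an inverse system of abelian groups over a
directed set of cofinality at most $\aleph_m$, the derived limit $\dlim{p}$
vanishes for $p>m+1$. If the transition maps are surjective, it vanishes for
$p=m+1$ as well.

An Ind-object $V=\varinjlim V_i$ has the bar resolution $B_\bullet(V)\to V$,
where $B_p(V):=\bigoplus_{i_0\leq\dots\leq i_p}V_{i_0}$. This is a projective
resolution in the category of presheaves on $\cD$.

\begin{lemma}\label{l:res}
Let $V\in\Ind(\cD)$.
\begin{enumerate}
\item There is an exact sequence $K\into F\onto V$ in $\Ind(\cD)$, with $F$ a
formal sum, which is also exact as a sequence of presheaves.
\item The syzygies of $B_\bullet(V)$ are summands of Ind-objects. Hence the bar
resolution is exact in the idempotent completion of $\Ind(\cD)$.
\item If $\kappa=\aleph_m$, then the $(m+1)$-st syzygy obtained by iterating (1)
is a summand of a formal sum.
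\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $F:=\bigoplus V_i$. The finite sets $U$ of indices having a largest
element $u$ form a directed set. The map $F\to V$ is the colimit of the split
epics $\bigoplus_{i\in U}V_i\to V_u$, with kernels $K_U\in\cD$. For
$U\subseteq U'$ the map $K_U\to K_{U'}$ is a split monic, because its composite
with $K_{U'}\to\bigoplus_{i\in U'}V_i$ is one. So $K:=\varinjlim K_U$ is an
Ind-object. (2) Compare with the resolution obtained by iterating (1), using
Schanuel's lemma. (3) In presheaves we have $\Ext^p(V,G)=\dlim{p}G(V_i)$. So $V$
has projective dimension at most $m+1$ by Goblot's theorem, and the next sequence
as in (1) splits.
\end{proof}

For $Z\in\cA$ the bar resolution gives a spectral sequence
\begin{equation}\label{ss}
E_2^{p,q}=\dlim{p}_i\Ext^q_\cA(V_i,Z)\Longrightarrow\Ext_\cA^{p+q}(V,Z).
\end{equation}

\section{Standard objects}\label{s:std}

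For a class $\cS$ of objects of $\cD$, let $\Phi\cS$ be the class of all formal
sums and formal products of objects of $\cS$. For a single object $A$, put
$\Phi(A):=\prod_\kappa A\oplus\bigoplus_\kappa A$. This is a functor of $A$.

\begin{definition}
Let $\cS$ be a set of at most $\kappa$ objects of $\cC$. Its \emph{standard
objects} $Y_n\in\cT_n$ are
\[
Y_1:=\prod_{(S,\alpha)\in\cS\times\kappa}S\ \oplus
\bigoplus_{(S,\alpha)\in\cS\times\kappa}S,\qquad Y_n:=\Phi(Y_{n-1}).
\]
Let $P_1^+\in\End(Y_n)$ be the projection onto the formal product. Put
$P_i^+:=\Phi(P_{i-1}^+)$ for $2\leq i\leq n$, and $P_i^-:=1-P_i^+$.
\end{definition}

Note that $\add Y_n=\add\Phi^n\cS$.

\begin{proposition}\label{p:gen}
If $\kappa=\aleph_m$ and $\cD=\langle\cS\rangle_r$, then
$\Tate(\cD)=\langle\Phi\cS\rangle_{r+m+2}$.
\end{proposition}

\begin{proof}
A formal sum of objects of $\langle\cS\rangle_s$ lies in
$\langle\Phi\cS\rangle_s$. This is clear for $s=0$. For the induction step we may
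assume that each summand occurs in a short exact sequence with two objects of
$\langle\cS\rangle_{s-1}$. Divide the index set into three parts according to its
position in that sequence, and take the formal sum of the sequences over each
part. This proves the claim. By Lemma \ref{l:res}(3), every Ind-object now lies
in $\langle\Phi\cS\rangle_{r+m+1}$. Dually, so does every Pro-object. Choosing
lattices finishes the proof.
\end{proof}

We recall the ideals of \cite[\S\S3--5]{BGW}. A morphism $f:X\to X'$ of
elementary $n$-Tate objects lies in $I_1^+$ if it factors through a lattice of
$X'$, and in $I_1^-$ if it vanishes on a lattice of $X$. For $i\geq2$ it lies in
$I_i^\pm$ if all the maps $\overline f:L_1/L_1'\to L_2'/L_2$ which it induces
between quotients of nested lattices lie in $I_{i-1}^\pm$. For general objects
one uses the underlying morphism of elementary objects. The $I_i^\pm$ are
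categorical ideals \cite[\S5]{BGW}.

Write $h\prec f$ if $uhe=bfa$ for an admissible epic $e$, an admissible monic $u$
and some morphisms $a,b$. This relation is transitive: if $u'fe'=b'ga'$, pull
$e'$ back along $a$ and push $u'$ out along $b$. It is shown in
\cite[\S\S3--4]{BGW} that $uhe\in I_1^\pm$ implies $h\in I_1^\pm$. So $I_1^\pm$
is closed under $\prec$.

\begin{lemma}\label{l:prec}
Let $h:c\to c'$ and $g:A\to A$ be morphisms of $\cD$. If $h\prec\Phi(g)$ in
$\Tate(\cD)$, then $h\prec g^{\oplus r}$ in $\cD$ for some $r$.
\end{lemma}

\begin{proof}
Let $uhe=b\Phi(g)a$, with $e:W\onto c$ and $u:c'\into W'$. As $\cP$ is left
special in $\cA$, we may assume that $e$ is an admissible epic of $\cP$. Then $a$
factors through a lattice $N=\prod_\kappa A\oplus A^{\oplus s}$ which is stable
under $\Phi(g)$.

After adding a summand to $W'$, we may assume that $\coker u$ is elementary. Then
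$W'$ is the directed union of the preimages of lattices in $\coker u$, and $b|_N$
factors through one of them. So we may assume that $u$ is an admissible monic of
$\cP$, with $b$ defined on $N$. By the dual of left specialness we may even
assume that $u$ is an admissible monic of $\cD$. Now $b$ kills a subproduct $N'$
over a cofinite subset of $\kappa$. Our equation becomes $uhe=b'g^{\oplus r}a'$,
with $a':W\to N/N'=A^{\oplus r}$.

Finally, write $\ker e=\varprojlim K_j$ with $K_j\in\cD$, and let $W_j$ be the
pushout of $W$ along $\ker e\onto K_j$. Then $W_j\onto c$ is an admissible epic
of $\cD$ and $W=\varprojlim W_j$. So $a'$ factors through some $W_j$, and we
cancel the epic $W\onto W_j$.
\end{proof}

\begin{proposition}\label{p:cub}
We have $P_i^\pm\in I_i^\pm(Y_n,Y_n)$. Hence $\End(X)$ is a Beilinson $n$-fold
cubical algebra for every $X\in\add Y_n$.
\end{proposition}

\begin{proof}
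We show by induction on $i$, for all $n\geq i$, that
$h\prec(P_i^\pm)^{\oplus r}$ implies $h\in I_i^\pm$. For $i=1$ this holds since
$P_1^\pm\in I_1^\pm$. Let $i\geq2$. We may replace $h$ by the underlying morphism
of elementary objects. Each induced map $\overline h$ satisfies
$\overline h\prec h\prec\Phi((P_{i-1}^\pm)^{\oplus r})$. By Lemma \ref{l:prec}
and the induction hypothesis, $\overline h\in I_{i-1}^\pm$. Thus $h\in I_i^\pm$.
The last assertion follows from $1=P_i^++P_i^-$ and the ideal property.
\end{proof}

\section{Extensions of Tate objects}\label{s:ext}

We say that a fully faithful exact functor $\cB\to\cB'$ \emph{preserves $\Ext$}
if it is bijective on all Yoneda groups $\Ext^q$. Every class in $\Ext^q_\cB(X,Z)$
with $q>0$ is killed by an admissible epic $X'\onto X$, and also by an admissible
monic $Z\into Z'$. By dimension shifting, the functor therefore preserves $\Ext$
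as soon as every class in $\Ext^q_{\cB'}(X,Z)$, with $q>0$ and $X,Z\in\cB$, is
killed by an admissible epic of $\cB$. In particular, surjectivity in all degrees
suffices. By left specialness, $\cE\to\Lex(\cE)$ preserves $\Ext$.

\begin{lemma}\label{l:ext}
\begin{enumerate}
\item For $E\in\cE$, the functors $\Ext^q_{\Lex(\cE)}(E,-)$ commute with filtered
colimits.
\item If $\cD\to\cE$ preserves $\Ext$, then so does $\Ind(\cD)\to\Lex(\cE)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $G$ be an exact presheaf. A class in $\Ext^q(E,G)$, $q>0$, is killed by
some $E'\onto E$, so it comes from $\Ext^{q-1}(E'',G)$ for the kernel $E''$. For
$q=1$ it vanishes because $G(E')\to G(E'')$ is onto, and for $q>1$ it vanishes by
induction. Thus exact presheaves are acyclic. Injective objects are exact, and so
are filtered colimits of exact presheaves. Now take the colimit of functorial
injective resolutions.

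(2) Pull a class in $\Ext^q(V,V')$ back to a formal sum $\bigoplus c_j\onto V$.
By (1) it becomes a family of classes in $\varinjlim_i\Ext^q_\cD(c_j,V'_i)$. Each
of them is killed by some $c_j'\onto c_j$ in $\cD$. So the class is killed by
$\bigoplus c_j'\onto V$.
\end{proof}

Apply this with $\cE=\cD$ and dualize. We find that $\cD\to\cP$ preserves $\Ext$,
and that in $\cP$
\[
\Ext^q(\varprojlim L_j,c)=\varinjlim\Ext^q(L_j,c),\qquad
\Ext^q\Bigl(L,\prod c_j\Bigr)=\prod\Ext^q(L,c_j)
\]
for $c,c_j,L_j\in\cD$. We may now take $\cE=\cP$. Thus \emph{the inclusions of
$\cD$, $\Ind(\cD)$ and $\cP$ into $\cA$ preserve $\Ext$}. In particular, their
inclusions into $\Tate(\cD)$ are injective on $\Ext$. Let $F,\Pi$ be the formal
sum and product of a family $(c_j)$, and $F',\Pi'$ those of a family $(c'_k)$.
With $e_{jk}:=\Ext^q_\cD(c_j,c'_k)$, we get
\begin{equation}\label{four}
\begin{aligned}
\Ext^q_\cA(F,F')&=\textstyle\prod_j\bigoplus_k e_{jk},&\qquad
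\Ext^q_\cA(F,\Pi')&=\textstyle\prod_{j,k}e_{jk},\\
\Ext^q_\cA(\Pi,F')&=\textstyle\bigoplus_{j,k}e_{jk},&
\Ext^q_\cA(\Pi,\Pi')&=\textstyle\prod_k\bigoplus_j e_{jk}.
\end{aligned}
\end{equation}

To pass from $\cA$ to $\Tate(\cD)$ we must kill all entries of a matrix in
$\prod_{j,k}e_{jk}$ at once. A tilting class makes this possible.

\begin{lemma}\label{l:tilt}
Let $\cS$ be a tilting class in $\cD$.
\begin{enumerate}
\item The functor $K^b(\add\cS)\to D^b(\cD)$ is an equivalence, and $\gldim\cD$
is finite.
\item One can choose $c^\flat\onto c$ and $c\into c^\sharp$ for each $c\in\cD$ so
that $\Ext^q(c,d)\to\Ext^q(c^\flat,d^\sharp)$ is zero for all $c,d\in\cD$ and
$q>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor is fully faithful by d\'evissage. Its source is idempotent
complete \cite[Theorem 2.8]{BaS}, so its image is thick. The image contains every
$\langle\cS\rangle_r$, and hence is everything. The long exact sequences show
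that $\Ext^q(\langle\cS\rangle_r,\langle\cS\rangle_s)=0$ for $q>r+s$.

(2) A morphism in $D^b(\cD)$ from an object of $\cD$ to a bounded complex
concentrated in negative degrees is killed by an admissible epic. This is true
for complexes with one term, and follows in general by induction on the length.
Represent $c$ by a bounded complex $c^\bullet$ over $\add\cS$, and write $\sigma$
for the stupid truncations. Choose $c^\flat\onto c$ killing
$c\to\sigma_{<0}c^\bullet$. It then factors through $\sigma_{\geq0}c^\bullet$.
Dually, choose $c\into c^\sharp$ factoring through $\sigma_{\leq0}c^\bullet$. The
map in question factors through
$\Hom(\sigma_{\geq0}c^\bullet,(\sigma_{\leq0}d^\bullet)[q])$. By (1) this group
can be computed in $K^b(\add\cS)$, where it vanishes for degree reasons.
\end{proof}

\begin{proposition}\label{p:compare}
If $\cS$ is a tilting class in $\cD$, then $\Tate(\cD)\to\cA$ preserves $\Ext$.
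In particular, $\Ext^q_{\Tate(\cD)}$ vanishes on $\Phi\cS$ for $q>0$. If
$\kappa<\aleph_\omega$, then $\Phi\cS$ is tilting.
\end{proposition}

\begin{proof}
Call $\xi\in\Ext^q_\cA(X,Z)$ \emph{realizable} if it comes from
$\Ext^q_{\Tate(\cD)}(X,Z)$. We show by induction on $q$ that all classes are
realizable. The case $q=0$ is clear, so let $q>0$. We may assume that $X$ and $Z$
are elementary.

\textit{(Step 1)} It suffices to realize the pullback of $\xi$ along an
admissible epic, or its pushforward along an admissible monic. Indeed, $\xi$ is
then killed by an admissible epic or monic of $\Tate(\cD)$. So it is the image
under a connecting map of a class of degree $q-1$, and that class is realizable.

\textit{(Step 2)} Let $L\into X$ be a lattice. By Lemma \ref{l:ext}(1), $\xi|_L$
comes from $\Ext^q_\cP(L,N)$ for some lattice $N\into Z$. Hence it is realizable,
and is killed by some $Z\into Z'$, where we may take $Z'$ elementary. After
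pushing forward, $\xi$ comes from $X/L$. We may thus assume that $X$ is an
Ind-object.

\textit{(Step 3)} Fix a lattice $N\into Z$. Since $\Ind(\cD)\to\cA$ preserves
$\Ext$, the image of $\xi$ in $\Ext^q_\cA(X,Z/N)$ is killed by an admissible epic
of Ind-objects. After pulling back, $\xi$ comes from $N$. We may thus assume that
$Z$ is a Pro-object. By Lemma \ref{l:res}(1) and its dual, we may further assume
that $X=\bigoplus c_j$ and $Z=\prod d_k$. By \eqref{four} and Lemma
\ref{l:tilt}(2), $\xi$ now becomes zero after pulling back to
$\bigoplus c_j^\flat$ and pushing forward to $\prod d_k^\sharp$.

The remaining assertions follow from \eqref{four} and Proposition \ref{p:gen}.
\end{proof}

\section{Relation to perfect complexes}\label{s:perf}

\begin{theorem}\label{t:derived}
Let $\kappa<\aleph_\omega$. Let $\cS$ be a generating set of $\cC$ with at most
$\kappa$ elements and standard object $Y=Y_n$. Put $R:=\End(Y)$.
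\begin{enumerate}
\item $R$ is a Beilinson $n$-fold cubical algebra. The category $D^b(\cT_n)$ is
equivalent to the category of perfect modules over a dg ring $A$ with $H^0(A)=R$.
\item If $\cS$ is tilting, then $D^b(\cT_n)\simeq K^b(P_f(R))$, with
$Y\mapsto R$. A morphism of $\add Y$ lies in $I_i^\pm$ if and only if the
corresponding map $M\to M'$ in $P_f(R)$ has image in $M'\cdot I_i^\pm(Y,Y)$.
\item If $\cS$ is tilting, represent $X\in\cT_n$ by a bounded complex $X^\bullet$
over $\add Y$. Then the dg ring $\End^\bullet(X^\bullet)$ computes
$\Ext^*_{\cT_n}(X,X)$. The graded maps with all components in $I_i^\pm$ form dg
ideals, and these make it a Beilinson $n$-fold cubical algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first claim is Proposition \ref{p:cub}. By Proposition \ref{p:gen} and
induction on $n$, the object $Y$ is generating in $\cT_n$. So it generates
$D^b(\cT_n)$ as a thick subcategory. This triangulated category is algebraic and
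idempotent complete \cite[Theorem 2.8]{BaS}. By Keller's theorem
\cite[Theorem 3.8]{Ke}, it is equivalent to the category of perfect modules over
the derived endomorphism ring $A$ of $Y$.

(2) By Proposition \ref{p:compare} and induction on $n$, the object $Y$ is
tilting. Apply Lemma \ref{l:tilt}(1) and the equivalence
$\Hom(Y,-):\add Y\to P_f(R)$. For free modules, both conditions on a morphism say
that its matrix entries lie in $I_i^\pm(Y,Y)$. The general case follows by
passing to summands.

(3) The first claim follows from (2). The differential is given by composition
with morphisms of $\add Y$, so it preserves categorical ideals. Finally, the
identity of each term of $X^\bullet$ lies in $I_i^++I_i^-$ by Proposition
\ref{p:cub}.
\end{proof}

\begin{example}\label{e:Qp}
Let $\cC$ be the category of finitely generated abelian groups, $\cS=\{\Z\}$ and
$\kappa=\aleph_0$. For $n=1$ the standard object is $\Z((t))$. The ring
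$\End(\Q_p)$ is not cubical, already over finite $p$-groups \cite[\S3]{BGW}.
However, there is an exact sequence of Tate objects
\[
0\longrightarrow\Z((t))\xrightarrow{\ t-p\ }\Z((t))\longrightarrow\Q_p
\longrightarrow0,
\]
as one checks on the quotients $t^{-i}\Z[t]/t^j$. So $\Q_p$ is a two-term perfect
complex over $\End(\Z((t)))$. In the same way, the $2$-local fields $\Q_p((t))$
and $\Q_p\{\{t\}\}$ of \cite[\S10]{BGW} are perfect complexes over
$\End(\Z((t_1))((t_2)))$.
\end{example}

\section{Global dimension}\label{s:dim}

Our lower bounds all come from one fact about derived limits. We write $G^{(J)}$
for the direct sum of copies of $G$ indexed by $J$.

\begin{lemma}\label{l:lim}
Let $(K_\alpha)_{\alpha<\omega_m}$ be a strictly decreasing chain of subgroups of
an abelian group $H$. Then
\[
\dlim{m+1}_\alpha K_\alpha^{(\omega_m)}\neq0\qquad\text{and}\qquad
\dlim{m}_\alpha(H/K_\alpha)^{(\omega_m)}\neq0.
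\]
\end{lemma}

\begin{proof}
Constant systems have no higher limits, so the second group surjects onto the
first. We treat the first by induction on $m$.

Let $m=0$. Choose $x_i\in K_i\setminus K_{i+1}$, and let $z_i\in K_i^{(\omega)}$
be $x_i$ placed in the $i$-th coordinate. Suppose that $z_i=y_i-y_{i+1}$ with
$y_i\in K_i^{(\omega)}$. Then the $i$-th coordinate of $y_0$ is congruent to
$x_i$ modulo $K_{i+1}$. So it is non-zero for every $i$, which is impossible.

Let $m\geq1$ and $\lambda:=\omega_m$. We work in the category of inverse systems
indexed by $\lambda$. For $\delta\leq\lambda$, let $M_\delta$ be the subsystem of
the constant system $\Z$ which is $\Z$ at $\alpha<\delta$ and $0$ elsewhere. Then
$M_{\delta+1}$ is projective with one generator, and
$\Ext^p(M_\delta,G)=\dlim{p}_{\alpha<\delta}G_\alpha$ for every system $G$. For
$\delta<\lambda$, Goblot's theorem allows us to truncate the bar resolution of
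$M_\delta$ in degree $m$. Hence $M_{\delta+1}/M_\delta$ has a projective
resolution $Q^\delta$ of length at most $m+1$ whose terms have fewer than
$\lambda$ generators. Apply the horseshoe lemma transfinitely. We obtain a
projective resolution $Q$ of $M_\lambda$ which is
$\bigoplus_{\delta<\lambda}Q^\delta$ in each degree. Each
$Q^{<\delta}:=\bigoplus_{\gamma<\delta}Q^\gamma$ is a subcomplex, and
$Q^{<\delta+1}/Q^{<\delta}=Q^\delta$ as complexes.

Put $G_\alpha:=K_\alpha^{(\omega_{m-1})}$. If $\delta<\lambda$ has cofinality
$\omega_{m-1}$, then the induction hypothesis for a cofinal subchain gives
\[
\Ext^{m+1}(M_{\delta+1}/M_\delta,G)=\Ext^m(M_\delta,G)\neq0.
\]
For such $\delta$ choose $z_\delta:Q^\delta_{m+1}\to G$ which is not a
coboundary. For all other $\delta$ put $z_\delta:=0$. The direct sum
$z:Q_{m+1}\to G^{(\lambda)}$ of these maps is a cocycle, since $Q_{m+2}=0$.

Suppose that $z=g\partial$ with $g:Q_m\to G^{(\lambda)}$. As $\lambda$ is regular
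and uncountable, the $\delta$ with $g(Q_m^{<\delta})\subseteq G^{(\delta)}$ form
a closed unbounded set. Pick one of cofinality $\omega_{m-1}$. The $\delta$-th
coordinate of $g$ vanishes on $Q_m^{<\delta}$. So its restriction to $Q_m^\delta$
exhibits $z_\delta$ as a coboundary of $Q^\delta$, a contradiction. Therefore
$\dlim{m+1}G^{(\lambda)}\neq0$, and
$G_\alpha^{(\lambda)}\cong K_\alpha^{(\omega_m)}$ as systems.
\end{proof}

\begin{proposition}\label{p:lower}
Let $\cD=\Tate(\cC')$ for a non-zero idempotent complete exact category $\cC'$.
If $d:=\gldim\cD$ is finite and $\aleph_m\leq\kappa$, then
$\gldim\Ind(\cD)\geq d+m$.
\end{proposition}

\begin{proof}
Choose $A,B\in\cD$ with $\Ext^d(A,B)\neq0$. We may take $A$ elementary and then,
using a lattice, in $\Ind(\cC')$ or in $\Pro(\cC')$. For $\alpha\leq\omega_m$,
let $A_\alpha\in\cD$ be the coproduct of $\alpha$ copies of $A$ in the first
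case, and their product in the second. Extension by zero gives split monics
$A_\alpha\into A_\beta$ for $\alpha\leq\beta$. Consider the objects
\[
V:=\varinjlim_{\alpha<\omega_m}A_\alpha,\qquad Z:=\bigoplus_{\omega_m}B
\]
of $\Ind(\cD)$. By Lemma \ref{l:ext},
$\Ext^q_\cA(A_\alpha,Z)=\Ext^q_\cD(A_\alpha,B)^{(\omega_m)}$. The groups
$\Ext^d_\cD(A_\alpha,B)$ are quotients of $H:=\Ext^d_\cD(A_{\omega_m},B)$. The
kernels decrease strictly, because $A_{\alpha+1}=A_\alpha\oplus A$. So
$E_2^{m,d}\neq0$ in \eqref{ss}, by Lemma \ref{l:lim}. The $E_2$-page vanishes for
$q>d$ and for $p>m+1$, so no differential meets this term. Thus
$\Ext^{d+m}(V,Z)\neq0$.
\end{proof}

\begin{proposition}\label{p:upper}
If $\kappa=\aleph_m$ and $\gldim\cD\leq d$, then $\Ext^q_\cA(X,Z)=0$ for all
$X,Z\in\Tate(\cD)$ and $q>d+m$.
\end{proposition}

\begin{proof}
We may assume that each of $X,Z$ is an Ind-object or a Pro-object. If $X$ is a
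Pro-object and $Z$ is an Ind-object, then $\Ext_\cA^q(X,Z)$ is a colimit of
extension groups of $\cD$, and vanishes for $q>d$.

Let $X=\varinjlim V_i$ and $Z$ be Ind-objects. For $q>d$ the functor
$\Ext^q_\cA(-,Z)$ vanishes on $\cD$. Hence the system $\Ext^d_\cA(V_i,Z)$ has
surjective transition maps. By Goblot's theorem, $E_2^{p,q}=0$ in \eqref{ss} if
$q>d$, if $p>m+1$, or if $(p,q)=(m+1,d)$. This proves the claim. The case of two
Pro-objects is dual.

Finally, let $X=\varinjlim V_i$ be an Ind-object and $Z=\varprojlim L_j$ a
Pro-object. Resolve $X$ by its bar resolution and $Z$ by the dual one. Both are
exact in $\cA$, by Lemma \ref{l:res}(2) and its dual. By \eqref{four}, the
resulting spectral sequence has as its $q$-th row on the $E_1$-page the total
complex of
\[
\prod_{i_0\leq\dots\leq i_{p'}}\ \prod_{j_0\leq\dots\leq j_{p''}}
\Ext^q_\cD(V_{i_0},L_{j_0}).
\]
The tensor product of the bar resolutions of $\Z$ over the two index sets is a
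projective resolution of $\Z$ over their product. So
$E_2^{p,q}=\dlim{p}_{(i,j)}\Ext^q_\cD(V_i,L_j)$. The product is a directed set of
size at most $\aleph_m$, and for $q=d$ the transition maps are surjective. We
conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Proposition \ref{p:compare} every $\cT_j$ has a tilting class, so it has
finite global dimension. Propositions \ref{p:compare} and \ref{p:upper} give
\[
\gldim\cT_{j-1}\leq\gldim\cT_j\leq\gldim\cT_{j-1}+m.
\]
For $j\geq2$ the right-hand inequality is an equality, by Proposition
\ref{p:lower}. Over a field $\cT_1$ is split exact, see Proposition
\ref{p:perfect} below.
\end{proof}

\begin{theorem}\label{t:sharp}
Suppose that $D^b(\cT_n)\simeq K^b(P_f(R))$ for some ring $R$. Then
$\Ind(\cT_{n-1})$ and $\Pro(\cT_{n-1})$ have finite global dimension. If
$n\geq2$, then $\kappa<\aleph_\omega$.
\end{theorem}

\begin{proof}
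For any two objects of $K^b(P_f(R))$ we have $\Hom(X,Z[q])=0$ when $q$ is large.
If $\Ind(\cT_{n-1})$ had infinite global dimension, countable coproducts would
give two of its objects with non-zero extensions in infinitely many degrees.
These extensions stay non-zero in $\cT_n$, a contradiction. The argument for
Pro-objects is dual. In particular $\gldim\cT_{n-1}$ is finite. If $n\geq2$,
Proposition \ref{p:lower} now bounds the $m$ with $\aleph_m\leq\kappa$.
\end{proof}

Together with Theorem \ref{t:derived}, this proves Theorem \ref{A}.

\section{Relation to projective modules}\label{s:proj}

For split exact $\cC$, the category $\Lex(\cC)$ is the category of all
$\cC$-modules. Formal sums are projective in it, and Ind-objects are flat.

\begin{lemma}\label{l:size}
Let $\cC$ be split exact. If $D^b(\cT_n)$ is generated by one object as a thick
subcategory, then $\cC=\add\cS$ for a set $\cS$ with at most $\kappa$ elements.
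\end{lemma}

\begin{proof}
For each $X\in\cT_n$ there is a set $\cS_X$ of at most $\kappa$ objects of $\cC$
such that every exact functor killing $\cS_X$ induces a functor killing $X$. This
follows by induction on $n$, since $X$ is a summand of an extension of two
objects given by diagrams of size at most $\kappa$ in $\cT_{n-1}$. Let $\cS$ be
the union of the $\cS_X$ over the terms $X$ of a generating complex.

Divide $\cC$ by the ideal of morphisms factoring through $\add\cS$. Let $\cC'$ be
the idempotent completion of the quotient, with the split exact structure. The
functor $\cC\to\cC'$ is exact. The induced functor on $D^b(\cT_n)$ kills the
generator, so it is zero. Hence every object of $\cC$ becomes zero in $\cC'$,
which means that its identity factors through $\add\cS$.
\end{proof}

Let $\cC$ be split exact, and let
$X_0\xrightarrow{f_0}X_1\xrightarrow{f_1}\cdots$ be a sequence in $\cC$ with
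colimit module $B$. Let $\Sigma$ be a set and $W\subseteq\Sigma^\omega$, both of
size at most $\kappa$. Take a copy $X^t$ of $X_i$ for each $t\in\Sigma^i$, and a
copy $X_i^w$ of $X_i$ for each $w\in W$. The \emph{tree module} $M$ is the
quotient of the direct sum of all these copies by the relations
\begin{equation}\label{tree}
x^w-(f_ix)^w=x^{w|i}\qquad(w\in W,\ i\geq0,\ x\in X_i).
\end{equation}
The telescope map $1-(f_i)$ of $\bigoplus X_i$ is injective with cokernel $B$. So
the relations \eqref{tree} are independent, and $N:=\bigoplus_tX^t$ is a
submodule of $M$ with $M/N=B^{(W)}$. For $U\subseteq W$, let $M_U\subseteq M$ be
the preimage of $B^{(U)}$.

\begin{lemma}\label{l:tree}
The module $M$ lies in $\Ind(\cC)$.
\end{lemma}

\begin{proof}
Let $U$ be finite, and choose $r$ such that the $w|r$, $w\in U$, are distinct. In
$M_U$ the relations with $i\geq r$ eliminate the $X^{w|i}$, and those with $i<r$
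eliminate the $X_i^w$. Thus $M_U$ is the direct sum of the remaining copies. It
is pure in $M$, because $M/M_U$ is flat. The finite subsums of the various $M_U$
form a directed family of at most $\kappa$ pure submodules with union $M$, and
they all lie in $\cC$. An inclusion between two of them has a finitely presented
flat cokernel, so it splits.
\end{proof}

\begin{proposition}\label{p:perfect}
Let $\cC$ be split exact. If $\cC$ is perfect, then $\cT_1$ is split exact. For
uncountable $\kappa$ the converse holds.
\end{proposition}

\begin{proof}
If $\cC$ is perfect, then Ind-objects are summands of formal sums, and
Pro-objects are summands of formal products. By \eqref{four} every lattice splits
off. Hence $\cT_1=\add\Phi\cC$, and $\Ext^1$ vanishes on this category.

Conversely, suppose that some flat $\cC$-module is not projective. By Bass'
theorem \cite{Ba}, in its version for additive categories \cite{Ha,Si}, there is
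a sequence in $\cC$ whose colimit $B$ is not projective. Form the tree module $M$
with $\Sigma=\{0,1\}$ and $|W|=\aleph_1$. If $\cT_1$ is split exact, there are a
formal sum $F$ and maps $s:M\to F$ and $\pi:F\to M$ with $\pi s=1$. As $N$ is
countably generated, $s(N)$ lies in a countable subsum $F_0$. In turn
$\pi(F_0)\subseteq M_U$ for a countable set $U$. So the projection
$B^{(W)}\to B^{(W\setminus U)}$ factors through the projective module $F/F_0$.
Since $W\neq U$, this makes $B$ projective, a contradiction. For $\cC^{op}$ use
Pro-objects.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $\cT_n\simeq P_f(R)$. Then $\cT_n$ is split exact, and hence so are
$\cC,\cT_1,\dots,\cT_{n-1}$. Lemma \ref{l:size} gives (1). Let $\kappa$ be
uncountable. Then Proposition \ref{p:lower} with $d=0$ and $m=1$ excludes
$n\geq2$, and Proposition \ref{p:perfect} shows that $\cC$ is perfect.

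Conversely, assume (1) and (2). If $\kappa=\aleph_0$, then $\cT_n$ is split exact
by Theorem \ref{D}, so $\cT_n=\add Y_n$ by Proposition \ref{p:gen}. In the other
case the same holds by Proposition \ref{p:perfect} and its proof. Now apply
$\Hom(Y_n,-)$ and Proposition \ref{p:cub}.
\end{proof}

\begin{theorem}\label{t:splitderived}
Let $\cC$ be split exact. Then $D^b(\cT_n)\simeq K^b(P_f(R))$ for some ring $R$
if and only if
\begin{enumerate}
\item $\cC=\add\cS$ for a set $\cS$ with at most $\kappa$ elements; and
\item either $\kappa<\aleph_\omega$, or $n=1$ and both $\Ind(\cC)$ and
$\Pro(\cC)$ have finite global dimension.
\end{enumerate}
In this case one can take $R=\End(Y_n)$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{l:size} and Theorem \ref{t:sharp}. For
$\kappa<\aleph_\omega$, sufficiency is Theorem \ref{t:derived}. In the remaining
case let $d$ bound both global dimensions. Then the $d$-th syzygy of any
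Ind-object is a summand of a formal sum, and dually for Pro-objects. So $Y_1$ is
generating. It is tilting by Proposition \ref{p:compare}, and Lemma
\ref{l:tilt}(1) applies.
\end{proof}

\begin{openproblem}
We have not characterized the non-split $\cC$ for which $D^b(\cT_n)$ is the
perfect derived category of a ring; Theorem \ref{t:derived} only gives a
sufficient condition. Also, Theorem \ref{t:sharp} does not exclude dg rings with
unbounded cohomology. For which $\kappa\geq\aleph_\omega$ is $D^b(\cT_n)$
generated by a single object?
\end{openproblem}

\section{Cubical structure}\label{s:cub}

\begin{proposition}\label{p:slice}
We have $I_1^+(X,X)+I_1^-(X,X)=\End(X)$ for all $X\in\Tate(\cD)$ if and only if
every lattice in every elementary Tate object is a direct summand. Equivalently,
$\Ext^1_\cA(V,L)=0$ for all $V\in\Ind(\cD)$ and $L\in\cP$.
\end{proposition}

\begin{proof}
The last two conditions agree because $\elTate(\cD)$ is extension-closed in
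$\cA$. If a lattice splits off, the two projections lie in $I_1^+$ and $I_1^-$.
The condition on $\End(X)$ passes to summands.

Conversely, let $L\into X\onto V$ be given by a lattice. Let $\prod_\N L$ be the
product in $\cP$, and push $\bigoplus_\N X$ out along
$\bigoplus_\N L\to\prod_\N L$ in $\cA$. This yields an elementary Tate object
$X'$ with an exact sequence
\[
\textstyle\prod_\N L\into X'\onto\bigoplus_\N V.
\]
There are maps $\iota_j:X\to X'$ and $\pi_j:X'\to X$, compatible with the two
sequences, such that $\pi_j\iota_j=1$. Write $1_{X'}=u+v$ with $u\in I_1^+$ and
$v\in I_1^-$. Since $u$ factors through a Pro-object, its composite with
$X'\onto\bigoplus_\N V$ lands in a finite subsum. So $\pi_ju$ lands in $L$ for
almost all $j$. Since $v$ factors through an Ind-object, its restriction to
$\prod_\N L$ factors through an object of $\cD$, and thus through a finite
subproduct. So $v\iota_j|_L=0$ for almost all $j$. For large $j$, the map
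$\pi_ju\iota_j$ is therefore a retraction of $X$ onto $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1) and (2)]
Put $\cD:=\cT_{n-1}$. Every admissible monic of $\cD$ is the inclusion of a
lattice. So if $\cT_n$ is cubical, then $\cD$ and $\cC$ are split exact by
Proposition \ref{p:slice}. For $\kappa=\aleph_0$ the converse is
\cite[Theorem 1(1)]{BGW}.

Let $n\geq2$ and $\kappa\geq\aleph_1$, and choose $0\neq c\in\cT_{n-2}$. The
formal products $A_\alpha:=\prod_\alpha c$ and the formal sum
$B:=\bigoplus_{\omega_1}c$ are objects of $\cD$. By \eqref{four},
\[
\Hom(A_\alpha,B)=\bigl(\End(c)^{(\alpha)}\bigr)^{(\omega_1)}.
\]
Put $V:=\varinjlim_{\alpha<\omega_1}A_\alpha\in\Ind(\cD)$. Lemma \ref{l:lim}
gives $\dlim{1}\Hom(A_\alpha,B)\neq0$, and this group embeds into
$\Ext^1_\cA(V,B)$ by \eqref{ss}. Since $B\in\cD\subseteq\cP$, Proposition
\ref{p:slice} shows that $\cT_n$ is not cubical.
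\end{proof}

The first sentence of Theorem \ref{C}(3) is Proposition \ref{p:slice}. The second
is contained in the following result.

\begin{theorem}
Let $\Lambda$ be a commutative ring and $\cC=P_f(\Lambda)$.
\begin{enumerate}
\item $\cT_1$ is cubical if and only if $\Ext^1_\Lambda(M,\Lambda)=0$ for all
$M\in\Ind(\cC)$.
\item This holds for every $\kappa$ if $\Lambda$ is a finite product of complete
noetherian local rings.
\item If it holds for some $\kappa\geq|\Lambda|^{\aleph_0}$ and $\Lambda$ is
noetherian, then $\Lambda$ is such a product.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Necessity is the case $L=\Lambda$ of Proposition \ref{p:slice}. Conversely,
let $V$ be an Ind-object. A Pro-object $L=\varprojlim L_j$ is dual to the
Ind-object $M:=\varinjlim L_j^*$, and naturally
$\Hom(V,L)=\Hom_\Lambda(V\otimes M,\Lambda)$. Choose $M'\into G\onto M$ and
$K\into F\onto V$ as in Lemma \ref{l:res}(1). Let $L\into\Pi\onto L'$ be the dual
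of the first sequence. We have $\Ext^1_\cA(F,\Pi)=0$ by \eqref{four}. By
assumption $\Hom(F,\Pi)\to\Hom(K,\Pi)$ is a product of surjections. So
$\Ext^1_\cA(V,\Pi)=0$, and $\Ext^1_\cA(V,L)$ is the cokernel of
\[
\Hom_\Lambda(V\otimes G,\Lambda)\longrightarrow\Hom_\Lambda(V\otimes M',\Lambda).
\]
Since $V$ is flat, this cokernel embeds into
$\Ext^1_\Lambda(V\otimes M,\Lambda)$. That group vanishes, because $V\otimes M$
is an Ind-object.

(2) We may assume that $\Lambda$ is local. By Matlis duality
$\Lambda=\Hom(E,E)$, where $E$ is the injective hull of the residue field. Thus
$\Ext^1(M,\Lambda)=\Hom(\Tor_1(M,E),E)=0$ for flat $M$.

(3) \textit{(Step 1)} We claim that for all $a,b_0,b_1,\ldots\in\Lambda$ the
system
\begin{equation}\label{sys}
x_i-ax_{i+1}=b_i\qquad(i\geq0)
\end{equation}
has a solution. We use the diagonal argument known as Shelah's easy black box.
Form the tree module $M$ for $X_i=\Lambda$, $f_i=a$, $\Sigma=\Lambda$ and
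$W=\Lambda^\omega$. By Lemma \ref{l:tree}, $\Ext^1(M,\Lambda)=0$. So every
homomorphism from the free module of relations \eqref{tree} to $\Lambda$ extends
to the generators. In particular there are elements $x_i^w$ and $h(t)$ of
$\Lambda$ with
\[
x_i^w-ax_{i+1}^w-h(w|i)=b_i-w(i)\qquad\text{for all }w\text{ and }i.
\]
Define $w$ recursively by $w(i):=h(w|i)$. Then the $x_i^w$ solve \eqref{sys}.

\textit{(Step 2)} The rest is a version of Jensen's completeness criterion
\cite[\S8]{Je}. Let $\mathfrak p$ be a prime ideal, and let $a$ be a non-unit
modulo $\mathfrak p$. Solve \eqref{sys} with all $b_i=1$. Then $(1-a)x_0-1$ is
divisible by every power of $a$, so it is zero in $\Lambda/\mathfrak p$ by
Krull's intersection theorem. Hence $\Lambda/\mathfrak p$ is local. As there are
only finitely many minimal primes, $\Lambda$ is semilocal.

Let $J=(a_1,\dots,a_s)$ be its Jacobson radical. Since
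$J^{si}\subseteq(a_1^i,\dots,a_s^i)$, every element of the $J$-adic completion is
a sum of $s$ series of the form $\sum_ia^ib_i$ with $a\in J$. Such a series
converges to the element $x_0$ of a solution of \eqref{sys}. So $\Lambda$
surjects onto its completion, and it injects by Krull's theorem. A complete
semilocal ring is a finite product of complete local rings.
\end{proof}

\begin{example}
The three properties studied in this paper are distinct. Let $n=1$ and
$\kappa\geq2^{\aleph_0}$. Over a field, $\cT_1\simeq P_f(R)$. Over $\Z_p$, the
category $\cT_1$ is cubical, but it is not split exact. Over $\Z$ it is not even
cubical, but still $D^b(\cT_1)\simeq K^b(P_f(R))$ by Theorem
\ref{t:splitderived}.
\end{example}

\begin{example}
The bound $|\Lambda|^{\aleph_0}$ in (3) cannot be replaced by $\aleph_1$. P.
Eklof and S. Shelah \cite[Theorem 1]{ES} construct an incomplete discrete
valuation ring $\Lambda$ such that $\Ext^1(M,\Lambda)=0$ whenever $M$ has
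$\aleph_1$ generators and all its countably generated submodules are free. By
(1), $\cT_1$ is cubical for this ring and $\kappa=\aleph_1$.
\end{example}

\end{document}
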